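\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\oR}{\overline{R}}
\newcommand{\PP}{\bP^1\times\bP^1}
\DeclareMathOperator{\ord}{ord}
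\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{K-moduli of curves of unequal bidegree on a quadric surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the K-moduli spaces of pairs $(\PP,cC)$, where $C$ has bidegree $(a,b)$ with $a<b$. We prove that there is no wall exactly when $b\ge 2a$, and that the K-moduli space is then the GIT quotient for every $c$. We compute the first wall in every other bidegree. For $2a-b\in\{1,2,4\}$ we find all walls and all K-semistable pairs. In particular, the wall crossing problem is solved for all $a\le 3$ and $b>a$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A family of divisors $C$ on a Fano variety $X$ can often be compactified both by Geometric Invariant Theory (GIT) and by the K-moduli spaces of the pairs $(X,cC)$. The second construction depends on the coefficient $c$ and allows $X$ to degenerate. The basic problem is to find the values of $c$ at which the moduli space changes, called walls, and the pairs that it parametrizes between them.

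When $C$ is proportional to $-K_X$, the general theory is due to Ascher, DeVleming and Liu \cite{ADL24}. For curves of bidegree $(d,d)$ on $\PP$, they showed in \cite{ADL23} that the first wall is $c=\frac1{2d}$, and they found all walls for $d=4$. See \cite{ADLLZ26} for $d=3$. Much less is known without proportionality, because the ray spanned by $-K_X-cC$ then moves with $c$. DeVleming, Ji, Kennedy-Hunt and Quek \cite{DJKQ24} studied $(2,2)$-surfaces in $\bP^1\times\bP^2$ and found an irrational wall. Liu and Zhou \cite{LZ24} developed a general non-proportional theory, which includes a comparison with GIT for sufficiently small $c$.

This paper treats curves of bidegree $(a,b)$ on $\PP$ with $1\le a<b$. The pair $(\PP,cC)$ is log Fano only for $c<\frac2b$. For rational $c\in(0,\frac2b)$, let $\cK_c$ be the reduced closure of the locus of these pairs in the K-moduli stack. Let
\[
\sM=[\,|\cO_{\PP}(a,b)|^{\rm ss}/(\PGL_2\times\PGL_2)\,]
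\]
be the GIT stack. It is convenient to replace $c$ by the parameter
\begin{equation}\label{eq:s}
s=\frac{(2-bc)^2}{6c(2-ac)},\qquad\text{so that}\qquad c=c(s)=\frac{2}{b+3s+\sqrt{9s^2+6s(b-a)}}.
\end{equation}
As $c$ increases from $0$ to $\frac2b$, the parameter $s$ decreases from $+\infty$ to $0$. Our first result locates the first wall in every bidegree.

\begin{thm}\label{thm:first}
Let $1\le a<b$ be integers.
\begin{enumerate}
\item If $b\ge 2a$, then there is no wall, and $\cK_c\cong\sM$ for every rational $c\in(0,\frac2b)$.
\item If $b<2a$, put
\[
s_1=\begin{cases}a-\frac b2&\text{if }b\ge a+2,\\[2pt] a-\frac b2-\frac14&\text{if }b=a+1.\end{cases}
\]
Then $c(s_1)$ is the first wall, and $\cK_c\cong\sM$ for every rational $c\in(0,c(s_1))$.
\end{enumerate}
In these ranges, $(\PP,cC)$ is K-semistable (resp.\ K-polystable) if and only if $C$ is GIT semistable (resp.\ polystable).
\end{thm}

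At the first wall the Hirzebruch surface $\bF_2$ appears. Let $\sigma$ be its negative section and $F$ a fiber. A curve on $\bF_2$ is \emph{admissible} if it lies in $|(a+b)F+b\sigma|$ and contains $\sigma$ with multiplicity at least $b-a$. On $\PP$, every curve of bidegree $(a,b)$ is called admissible. After a choice of coordinates, which we call a frame, the equation $f$ of an admissible curve has a Newton polygon $N(f)$ with vertices in
\[
\Lambda=\left\{(\xi,r)\in\left(\tfrac{a+b}2+\bZ\right)\times\bZ\ :\ 0\le r\le a,\ |\xi|\le\tfrac{a+b}2-r\right\};
\]
see Section \ref{sec:two}. Put
\[
P_s=\left(0,\tfrac b2+s\right),\qquad s_*=\left\lfloor\frac{2ab}{2a+b}\right\rfloor-\frac b2 .
\]
Let $\cW$ be the finite set of $s>0$ such that $P_s$ belongs to $\Lambda$, or lies on a segment joining two points of $\Lambda$ on opposite sides of the axis $\xi=0$. If $b=a+1$, we omit the value $s=a-\frac b2$ from $\cW$.

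\begin{thm}\label{thm:main}
Let $1\le a<b$, and let $c\in(0,\frac2b)$ be a real number with $s>s_*$. The K-semistable limits of pairs $(\PP,cC)$ of bidegree $(a,b)$ are exactly the following, where $C=(f=0)$ is admissible:
\begin{enumerate}
\item the pairs $(\PP,cC)$ such that $C$ is GIT semistable and $P_s\in N(f)+\bR_{\ge0}(0,1)$ in every frame;
\item the pairs $(\bF_2,cC)$ such that $P_s\in N(f)$ in every frame.
\end{enumerate}
The walls in the range $s>s_*$ are exactly the numbers $c(s)$ with $s\in\cW$ and $s>s_*$.
\end{thm}

\begin{cor}\label{cor:complete}
If $2a-b\le2$ or $2a-b=4$, then Theorem \ref{thm:main} applies to every $c\in(0,\frac2b)$. This includes all bidegrees with $a\le3$.
\end{cor}

For $2a-b=3$ and for $2a-b\ge5$, our answer is partial. It covers all $s\ge\frac{2a-b}4$, but we do not determine the walls with $s\le s_*$. To our knowledge, no infinite family of non-proportional bidegrees had been settled before. We believe that the single bidegree $(1,4)$ has been treated earlier, and we claim no novelty for it.

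As in \cite{MM93,OSS16,ADL23}, we first restrict the surfaces that can occur and then solve an explicit stability problem on them. In \cite{ADL23} the first step rests on local volume bounds for $\bQ$-Gorenstein degenerations. Here the surfaces need not degenerate in a $\bQ$-Gorenstein way, and we work instead with the limit of the whole bigraded coordinate ring. Unless this limit is a polynomial ring, the partial derivatives degenerate to a derivation that kills all linear forms. We test K-semistability on the divisor at infinity of its orbits. Vector fields of negative degree are a classical tool \cite{Wah83}, and unipotent symmetries were used to build destabilizing filtrations in \cite{CD16}. The second step combines the optimal degenerations of \cite{BLZ22,LXZ22} with an interpolation to a toric boundary.

\subsection*{Organization}
Section \ref{sec:prelim} collects the results on K-stability that we use and introduces the two surfaces. Section \ref{sec:degen} restricts the possible degenerations; its main result is Theorem \ref{thm:surfaces}. In Section \ref{sec:walls} we prove the stability criterion and deduce the results above. Section \ref{sec:examples} gives examples.

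\section{Preliminaries}\label{sec:prelim}

We work over $\bC$ and fix integers $1\le a<b$. For $c\in(0,\frac2b)$ we write
\[
p=2-ac,\qquad q=2-bc .
\]
Thus $2>p>q>0$ and $cs=q^2/(6p)$.

\subsection{K-stability of log Fano surfaces}

Let $X$ be a projective klt surface; such a surface is $\bQ$-factorial. Let $\Delta$ be an effective $\bR$-divisor with $L=-K_X-\Delta$ ample. For a prime divisor $E$ over $X$, let $A_X(E)$ be its log discrepancy and put
\[
S_L(E)=\frac1{L^2}\int_0^\infty\vol(L-tE)\,dt,\qquad
\beta_\Delta(E)=A_X(E)-\ord_E\Delta-S_L(E),
\]
\[
\rho_\Delta(E)=\frac{A_X(E)-\ord_E\Delta}{S_L(E)},\qquad \delta(X,\Delta)=\inf_E\rho_\Delta(E).
\]
By the valuative criterion \cite{Fuj19,Li17,BJ20}, the pair is K-semistable if and only if $\delta(X,\Delta)\ge1$. We take this as the definition for real coefficients. If $\delta(X,\Delta)>0$, then the pair is klt. For rational $L$, the number $S_L(E)$ is the limit of $\frac1m$ times the average of $\ord_E$ over a basis of $H^0(X,mL)$ compatible with $\ord_E$ \cite{BJ20}.

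\begin{lem}\label{lem:cont}
Let $\Delta=\sum c_lD_l$ be as above, with the $D_l$ fixed effective divisors, and let $\eta>0$. If the coefficients of $\Delta'=\sum c'_lD_l$ are close enough to those of $\Delta$, then
\[
|\rho_{\Delta'}(E)-\rho_\Delta(E)|\le\eta\,(1+|\rho_\Delta(E)|)\quad\text{for all }E.
\]
Moreover, $\delta$ is a finite continuous function of the coefficients.
\end{lem}

\begin{proof}
Put $L'=-K_X-\Delta'$. If $(1+\eta')L-L'$ and $L'-(1-\eta')L$ are ample, then $S_{L'}(E)/S_L(E)$ lies between $(1-\eta')^3/(1+\eta')^2$ and $(1+\eta')^3/(1-\eta')^2$. Next choose $e>0$ with $L-eD_l$ ample. For $t\le e\ord_ED_l$ we have $\vol(L-tE)\ge\vol(L-eD_l)$, so $\ord_E(D_l)/S_L(E)$ is bounded independently of $E$. Both assertions follow.
\end{proof}

We use the following two known results.

\begin{thm}\label{thm:known}
Let $(X,\Delta)$ be a klt log Fano pair with rational coefficients.
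\begin{enumerate}
\item \cite{LXZ22,BLZ22} If $\delta(X,\Delta)<1$, then there is a prime divisor $E$ with $\rho_\Delta(E)=\delta(X,\Delta)$ that induces a special test configuration. Its central fiber satisfies $\delta(X_0,\Delta_0)=\delta(X,\Delta)$.
\item \cite{BB13} If $(X,\Delta)$ is toric and $\beta_\Delta$ vanishes on all toric valuations, then $(X,\Delta)$ is K-semistable.
\end{enumerate}
\end{thm}

\subsection{K-moduli spaces and walls}

K-semistable log Fano pairs with fixed dimension, volume and coefficient denominator form an Artin stack of finite type. It has a projective good moduli space, and its closed points are the K-polystable pairs; see \cite{Xu25}. The stack $\cK_c$ is a closed substack of it. The following definition describes the points of $\cK_c$, and also makes sense for irrational $c$.

\begin{defn}
A pair $(X,cD)$ is a \emph{K-semistable limit} if it is K-semistable and is the central fiber of a family $(\cX,c\cD)$ over a smooth pointed curve such that:
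\begin{itemize}
\item $\cX$ is flat and projective with normal fibers, and $\cD$ contains no fiber;
\item the general fiber of $(\cX,\cD)$ is $\PP$ with a curve of bidegree $(a,b)$;
\item $-K_{\cX}-c\cD$ is $\bR$-Cartier and relatively ample.
\end{itemize}
A number $c_0\in(0,\frac2b)$ is a \emph{wall} if the set of isomorphism classes of such couples $(X,D)$ is not constant for $c$ in any neighborhood of $c_0$.
\end{defn}

\subsection{Two surfaces and their Newton polygons}\label{sec:two}

For $\epsilon\in\bC$, consider the bigraded ring
\[
R^\epsilon=\bC[x_0,x_1,y_0,y_1,w]/(x_0y_1-x_1y_0-\epsilon w),
\]
where the $x_i$, the $y_i$ and $w$ have bidegrees $(1,0)$, $(0,1)$ and $(1,1)$. The same equation defines a surface $\Sigma_\epsilon$ in $((\bC^2\setminus0)\times(\bC^3\setminus0))/\mathbb G_m^2$. These surfaces form a smooth family of $\bP^1$-bundles over $\bP^1$. Put $F=(x_1=0)$ and $H=(y_1=0)$.

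The ring $R^1$ is a polynomial ring, and $\Sigma_1=\PP$. We have $\Sigma_0=\bF_2$, and $R^0$ embeds in its Cox ring $\bC[x_0,x_1,u,w]$ by $y_i=ux_i$, where $\sigma=(u=0)$. The image of $R^0_{i,j}$ consists of the sections of $iF+jH$ of degree at most $i$ in $w$. For both $\epsilon=0$ and $\epsilon=1$, we therefore have
\[
\dim R^\epsilon_{i,j}=(i+1)(j+1)\quad(i,j\ge0),\qquad R^\epsilon_{i,j}=H^0(\Sigma_\epsilon,iF+jH)\quad(i\ge j\ge0).
\]
The admissible curves are those defined by nonzero elements of $R^\epsilon_{a,b}$. For such a curve $C$, we have $-K_{\Sigma_\epsilon}-cC\sim_{\bR}pF+qH$, which is ample. Every admissible curve on $\Sigma_0$ extends to the family.

From now on $\epsilon\in\{0,1\}$. A \emph{frame} is a system of generators $(x_0,x_1,y_0,y_1,w)$ of $R^\epsilon$ with the above bidegrees and relation. The \emph{exponent} of the monomial $x_0^{k_0}x_1^{k_1}y_0^{l_0}y_1^{l_1}w^r$ is
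\[
(\xi,r),\qquad\text{where }\xi=\tfrac12(k_0+l_0-k_1-l_1).
\]
In bidegree $(i,j)$, the exponents are the points of $(\frac{i+j}2+\bZ)\times\bZ$ with $0\le r\le\min(i,j)$ and $|\xi|\le\frac{i+j}2-r$. Choosing one monomial for each exponent gives a basis of $R^\epsilon_{i,j}$. We define $N(f)$ as the convex hull of the exponents that occur in the expansion of $f$ in this basis.

For $\epsilon=0$, two monomials with the same exponent are equal. For $\epsilon=1$, they differ by monomials with the same $\xi$ and larger $r$, so $N(f)+\bR_{\ge0}(0,1)$ does not depend on the choice of basis. Passing to the \emph{opposite frame} $(x_1,x_0,y_1,y_0,-w)$ changes the sign of $\xi$.

We regard elements of $R^\epsilon_{i,j}$ as rational functions by dividing by $x_1^iy_1^j$. Put
\[
x=x_0/x_1,\qquad y=y_0/y_1,\qquad z=w/(x_1y_1).
\]
Then $y=x-\epsilon z$, and the form $dx\wedge dz$ has divisor $-2F-2H$.

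\begin{lem}\label{lem:beta}
Let $C=(f=0)$ be an admissible curve on $\Sigma_\epsilon$, and fix a frame.
\begin{enumerate}
\item Let $\alpha\ge0$ and $\gamma$ be integers, not both zero, with $\gamma>0$ if $\epsilon=1$. Let $v$ be the valuation that is monomial in $(x,z)$ with weights $(\alpha,\alpha+\gamma)$. Then
\[
\beta_{cC}(v)=c\Big(\gamma\big(\tfrac b2+s\big)-\min_{(\xi,r)\in N(f)}(\alpha\xi+\gamma r)\Big).
\]
\item Let $\epsilon=1$, and let $v$ be monomial in $(x,y)$ with integer weights $\alpha,\alpha'\ge0$, not both zero. Then $\beta_{cC}(v)=c\big(\frac{a\alpha+b\alpha'}2-v(f)\big)$.
\end{enumerate}
Consequently, $C$ satisfies the relevant condition of Theorem \ref{thm:main} if and only if $\beta_{cC}\ge0$ on all these valuations, in all frames.
\end{lem}

\begin{proof}
In (1), the monomials in our basis of $R^\epsilon_{i,j}$ have distinct initial terms $x^nz^r$, where $n+r=\xi+\frac{i+j}2$. Hence, for a nonzero $g\in R^\epsilon_{i,j}$ viewed as a function,
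\begin{equation}\label{eq:weight}
v(g)=\alpha\,\frac{i+j}2+\min_{N(g)}(\alpha\xi+\gamma r).
\end{equation}
The trapezoid $\{0\le r\le q,\ |\xi|\le\frac{p+q}2-r\}$ has barycenter $(0,\frac q2-\frac{q^2}{6p})=(0,\frac q2-cs)$. It follows that
\begin{align*}
A(v)&=2\alpha+\gamma+2v(F)+2v(H),\\
v(C)&=v(f)+a\,v(F)+b\,v(H),\\
S(v)&=\alpha\,\tfrac{p+q}2+\gamma\big(\tfrac q2-cs\big)+p\,v(F)+q\,v(H).
\end{align*}
This proves (1). The proof of (2) is the same, with the rectangle $[0,p]\times[0,q]$.

The inequalities given by (2) are the Hilbert--Mumford criterion. Those given by (1), for a frame and its opposite, say that no line separates $P_s$ from $N(f)$ when $\epsilon=0$, or from $N(f)+\bR_{\ge0}(0,1)$ when $\epsilon=1$.
\end{proof}

We call the valuations in Lemma \ref{lem:beta} \emph{elementary}.

\section{Degenerations of the coordinate ring}\label{sec:degen}

In this section $c$ is rational. Let $\cO$ be the local ring of a point on a smooth curve, with uniformizer $t$ and fraction field $\bK$. Let $B$ be a convex combination, with rational coefficients, of admissible curves on $\Sigma_{\epsilon,\bK}$. We consider a flat projective morphism $\cX\to\Spec\cO$ with generic fiber $\Sigma_{\epsilon,\bK}$ and normal closed fiber $X$. Let $\mathcal B$ be the closure of $B$, and let $B_X$ be its restriction to $X$. We assume that $-K_{\cX}-c\mathcal B$ is $\bQ$-Cartier and ample, and that $(X,cB_X)$ is klt. Put $L=-K_X-cB_X$.

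\subsection{The limit ring}

Let $\mathcal F,\mathcal H$ be the closures of $F,H$, and let $F_X,H_X$ be their restrictions to $X$. These are well defined Weil divisors, because $\cX$ is smooth over $\cO$ outside a finite set. Since $X$ is a principal divisor on $\cX$,
\[
K_X\sim-2F_X-2H_X,\qquad L\sim_{\bQ}pF_X+qH_X .
\]
Viewing $R^\epsilon_{i,j}\otimes\bK$ as a space of rational functions on $\cX$, define
\[
\cR_{i,j}=\{g\in R^\epsilon_{i,j}\otimes\bK:\ord_Xg\ge0\},\qquad \oR_{i,j}=\cR_{i,j}/t\cR_{i,j}\subset\bC(X).
\]
The module $\cR_{i,j}$ is contained in $H^0(\cX,i\mathcal F+j\mathcal H)$, so it is free of rank $(i+1)(j+1)$. Thus $\oR=\bigoplus\oR_{i,j}$ is a bigraded domain with the following properties.
\begin{itemize}
\item For $i,j\ge0$, the space $\oR_{i,j}$ contains $1$ and has dimension $(i+1)(j+1)$.
\item For $0\ne g\in\oR_{i,j}$, the divisor $D_g=\dv(g)+iF_X+jH_X$ is effective. The boundary $B_X$ is a convex combination of divisors $D_g$ with $g\in\oR_{a,b}$.
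\item For sufficiently divisible $m$, we have $\oR_{mp,mq}=H^0(X,mL)$. This follows from $p>q$ and Serre vanishing.
\end{itemize}

\begin{prop}\label{prop:three}
At least one of the following holds:
\begin{enumerate}
\item $\oR\cong R^1$;
\item $\oR\cong R^0$;
\item $\oR$ has a nonzero derivation of bidegree $(-1,0)$ that kills $\oR_{1,0}$, $\oR_{0,1}$ and $\oR_{1,1}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\partial$ be a $\bK$-derivation of $R^\epsilon\otimes\bK$ of bidegree $(-1,0)$. Then $t^n\partial$ preserves $\cR=\bigoplus\cR_{i,j}$ for $n\gg0$. Indeed, $\partial x_1\in\bK$ and $\partial y_1=0$. Moreover, $t^nx_1\partial$ preserves the valuation ring of $\ord_X$ for $n\gg0$, because that ring is essentially of finite type over $\cO$.

We claim that either (1) holds, or $\oR$ has a nonzero derivation $\theta$ of bidegree $(-1,0)$ that kills $\oR_{1,0}$. If $\epsilon=0$, take the reduction of $t^ny_0\,\partial/\partial w$, with $n$ the least integer for which this derivation preserves $\cR$.

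If $\epsilon=1$, let $V$ be the module of $\bK$-linear combinations of $\partial/\partial x_0$ and $\partial/\partial x_1$ that preserve $\cR$. It is a rank two submodule of $\Hom_{\cO}(\cR_{1,0},\cO)$, and $V/tV$ acts faithfully on $\oR$. If the map $V/tV\to\Hom(\oR_{1,0},\bC)$ has a nonzero kernel, we obtain $\theta$. Otherwise $\oR$ has two derivations dual to a basis of $\oR_{1,0}$. They kill $\oR_{0,1}$ for degree reasons. Differentiating a nonzero bihomogeneous relation among bases of $\oR_{1,0}$ and $\oR_{0,1}$ would then give a nonzero binary form that vanishes on the second basis. This is impossible, since binary forms split into linear factors and $\oR$ is a domain. So $R^1$ embeds in $\oR$, and (1) follows by comparing dimensions. This proves the claim.

Suppose now that $\theta$ exists. It kills $\oR_{0,1}$. If it also kills $\oR_{1,1}$, then (3) holds. Otherwise choose $w\in\oR_{1,1}$ with $\theta w\ne0$. The image of $\oR_{1,0}\otimes\oR_{0,1}\to\oR_{1,1}$ lies in $\ker\theta$, so there is a bilinear relation. It has rank two because $\oR$ is a domain, so it reads $x_0y_1=x_1y_0$ in suitable bases. We can then write $y_i=ux_i$ in the fraction field. It follows that $\bC[x_0,x_1,y_0,y_1]/(x_0y_1-x_1y_0)$ embeds in $\ker\theta$. Since $w$ is transcendental over $\ker\theta$, the ring $R^0$ embeds in $\oR$. Comparing dimensions gives (2).
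\end{proof}

\subsection{The divisor at infinity}

We now show that the third case is unstable when $s>s_*$.

\begin{prop}\label{prop:unstable}
In case (3) of Proposition \ref{prop:three}, there is a prime divisor $E$ over $X$ with
\[
\beta_{cB_X}(E)\le-c(s-s_*)\qquad\text{and}\qquad S_L(E)\le2 .
\]
\end{prop}

\begin{proof}
The derivation $\theta$ kills the element $1$ in both $\oR_{1,0}$ and $\oR_{0,1}$. It therefore defines a derivation of the ring $\mathsf R=\bigcup\oR_{i,j}\subset\bC(X)$. This derivation is locally nilpotent, since it lowers $i$. Let $k$ be the fraction field of its kernel. Choose $\zeta\in\mathsf R$ with $\theta\zeta\ne0$ and $\theta^2\zeta=0$. The usual local slice argument \cite[Chapter 1]{Fre17} gives
\[
\mathsf R\subset k[\zeta],\qquad\bC(X)=k(\zeta).
\]
In particular, $k$ is the function field of a smooth projective curve. Write $\deg$ for the degree in $\zeta$. Let $E$ be the prime divisor over $X$ with $\ord_E=-\deg$.

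\smallskip
\textbf{Step 1: convex bodies.}
Fix a point $o$ of the curve. For $0\ne g\in\mathsf R$, put
\[
\nu(g)=\big(\deg g,\ \ord_o(\text{leading coefficient of }g)\big).
\]
Up to the sign of its first entry, this is a valuation of $\bC(X)$ with value group $\bZ^2$ and residue field $\bC$. For positive rational numbers $i,j$, let $\Omega(i,j)$ be the closure of the union of the sets $\frac1m\nu(\oR_{mi,mj}\setminus0)$. The spaces $\oR_{mi,mj}$ contain $1$ and exhaust $\mathsf R$. By \cite{KK12,BC11}, $\Omega(i,j)$ is thus a compact convex body of area $ij$, in which these finite sets become equidistributed. We denote its first coordinate by $r$, and we note two facts.

First, $\Omega(i,j)$ lies in the strip $0\le r\le j$. To see this, let $i,j$ be integers and let $g\in\oR_{i,j}$ have degree $r$. Choose a nonconstant $h\in\oR_{1,0}\subset k$. The functions $h^l\theta^{l'}g$ with $0\le l\le n$ and $0\le l'\le r$ are linearly independent elements of $\oR_{i+n,j}$. Hence $(n+1)(r+1)\le(i+n+1)(j+1)$ for all $n$, and so $r\le j$.

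Second, the edge $\Omega(i,j)\cap\{r=0\}$ has length at least
\begin{equation}\label{eq:edge}
3\min(i,j)+|i-j| .
\end{equation}
Indeed, $\oR_{1,0}$, $\oR_{0,1}$ and $\oR_{1,1}$ are subspaces of $k$ of dimensions $2$, $2$ and $4$. The values of $\ord_o$ on them span intervals of lengths at least $1$, $1$ and $3$. Taking products gives \eqref{eq:edge}.

\smallskip
\textbf{Step 2: two degree bounds.}
Let $0\ne g\in\oR_{a,b}$. By \eqref{eq:edge}, the body $\Omega(a,b)$ contains a triangle with base $2a+b$ and height $\deg g$. Since $\deg g$ is an integer,
\begin{equation}\label{eq:degf}
\deg g\le\left\lfloor\frac{2ab}{2a+b}\right\rfloor=\frac b2+s_* .
\end{equation}

Next let $\bar r$ be the average of $r$ over $\Omega(p,q)$. For $0\le r\le q$, let $\ell(r)$ be the length of the slice at $r$, and put $\ell_0(r)=p+q-2r>0$. Both functions have integral $pq$. The function $\ell$ is concave on an interval starting at $0$, and it vanishes beyond that interval. By \eqref{eq:edge}, $\ell(0)\ge\ell_0(0)$. Hence there is $r_0$ such that $\ell\ge\ell_0$ before $r_0$ and $\ell\le\ell_0$ after $r_0$. Integrating the inequality $(r-r_0)(\ell-\ell_0)\le0$ gives
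\begin{equation}\label{eq:mean}
\bar r\le\frac1{pq}\int_0^qr\,\ell_0(r)\,dr=\frac q2-cs .
\end{equation}

\smallskip
\textbf{Step 3: the log discrepancy.}
Let $\omega$ be a rational two-form on $X$ with divisor $-2F_X-2H_X$. For every prime divisor $E'$ over $X$,
\[
A_X(E')=1+\ord_{E'}\omega+2\ord_{E'}(F_X+H_X).
\]
Write $\omega=\varphi\,d\zeta\wedge\omega'$, where $\varphi\in k(\zeta)$ and $\omega'$ is a nonzero differential of $k$. We claim that $\varphi$ is a polynomial.

Let $E'$ be the divisor given by a closed point of $\Spec k[\zeta]$. Since $|mL|$ is base point free for sufficiently divisible $m$, some $g\in\oR_{mp,mq}$ satisfies
\[
0=\ord_{E'}D_g=\ord_{E'}g+mp\ord_{E'}F_X+mq\ord_{E'}H_X .
\]
All three terms are nonnegative, so they all vanish. Thus $1+\ord_{E'}\varphi=A_X(E')>0$. As $\ord_{E'}\varphi$ is an integer, it is nonnegative. This proves the claim.

It follows that $\ord_E\omega\le-2$. With $\kappa_1=\ord_EF_X$ and $\kappa_2=\ord_EH_X$, we obtain
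\begin{equation}\label{eq:A}
A_X(E)\le2\kappa_1+2\kappa_2-1 .
\end{equation}

\smallskip
\textbf{Step 4: conclusion.}
For $0\ne g\in\oR_{i,j}$ we have $\ord_ED_g=i\kappa_1+j\kappa_2-\deg g$. Therefore
\[
S_L(E)=p\kappa_1+q\kappa_2-\bar r,\qquad\ord_EB_X\ge a\kappa_1+b\kappa_2-\tfrac b2-s_*,
\]
where the inequality uses \eqref{eq:degf}. Together with \eqref{eq:mean} and \eqref{eq:A}, this yields
\[
\beta_{cB_X}(E)\le-1+c\big(\tfrac b2+s_*\big)+\tfrac q2-cs=-c(s-s_*).
\]
Finally, some $g\in\oR_{mp,mq}$ has $\ord_ED_g=0$. Hence $S_L(E)\le p\kappa_1+q\kappa_2=\frac1m\deg g\le q<2$.
\end{proof}

\begin{thm}\label{thm:surfaces}
Assume that $s>s_*$ and $\delta(X,cB_X)>1-\frac c2(s-s_*)$. Then $\oR\cong R^{\epsilon'}$ and $X\cong\Sigma_{\epsilon'}$ for some $\epsilon'\in\{0,1\}$. Moreover, $D_g$ is an admissible curve for every nonzero $g\in\oR_{a,b}$.
\end{thm}

\begin{proof}
Propositions \ref{prop:three} and \ref{prop:unstable} give $\oR\cong R^{\epsilon'}$. Hence $X=\Proj\bigoplus_m\oR_{mp,mq}\cong\Sigma_{\epsilon'}$.

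For $0\ne g\in\oR_{i,j}$, let $Z_g$ be its zero divisor on $\Sigma_{\epsilon'}$. The difference $G_{i,j}=D_g-Z_g$ depends only on $(i,j)$, is additive in $(i,j)$, and vanishes for $(i,j)=(mp,mq)$. The systems $R^{\epsilon'}_{1,0}$ and $R^{\epsilon'}_{1,1}$ are base point free, so $G_{1,0}$ and $G_{1,1}$ are effective. Since $(p-q)G_{1,0}+qG_{1,1}=0$, both vanish. Thus $D_g=Z_g$ for all $g$.
\end{proof}

\section{Wall crossings and Newton polygons}\label{sec:walls}

\subsection{The stability criterion}

We first identify the test configurations that Theorem \ref{thm:surfaces} allows. A valuation $v$ on $\Sigma_\epsilon$ filters each $R^\epsilon_{i,j}$. A change of frame only shifts this filtration by a linear function of $(i,j)$.

\begin{lem}\label{lem:elementary}
Let $v=\ord_E$ for a prime divisor $E$ over $\Sigma_\epsilon$. If $\gr_vR^\epsilon$ is isomorphic to $R^0$ or $R^1$ as a bigraded ring, then $v$ is elementary.
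\end{lem}

\begin{proof}
Write $R=R^\epsilon$. Suppose first that $\gr_vR\cong R^1$. Choose bases of $R_{1,0}$ and $R_{0,1}$ compatible with $v$. Their initial forms are algebraically independent. Hence $\epsilon=1$, and $v$ is monomial in $(x,y)$. After reordering the bases, its weights are nonnegative.

Suppose that $\gr_vR\cong R^0$. Let $U\subset\gr_vR_{1,1}$ be the three-dimensional span of the products of linear forms. The bilinear relation in $\gr_vR$ is unique up to scale, so it is homogeneous for the grading by $v$. Among the tensors $Q\in R_{1,0}\otimes R_{0,1}$ whose initial form is this relation, choose one whose image $Q'\in R_{1,1}$ has the largest value, where $v(0)=\infty$. Note that $v(Q')$ exceeds the weight of $Q$. Either $Q'=0$, or the initial form of $Q'$ lies outside $U$. For otherwise we could subtract from $Q$ a tensor of weight $v(Q')$ and increase $v(Q')$.

Write $Q=x_0\otimes y_1-x_1\otimes y_0$, with $x_0,x_1$ a basis compatible with $v$. The initial form of $Q$ has rank two. So $y_0,y_1$ is also a compatible basis, and $v(x_0y_1)=v(x_1y_0)$. If $Q'=0$, then $\epsilon=0$, and we choose any $w\in R_{1,1}$ with initial form outside $U$. If $Q'\ne0$, we put $w=Q'$. Then the $x_i$ and $y_i$ generate $R$, so $\epsilon=1$, and $v(w)>v(x_0y_1)$.

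In both cases we obtain a frame in which our monomial bases have linearly independent initial forms. Passing to the opposite frame if necessary, we may assume that $\alpha=v(x)\ge0$. Then $v$ is given by \eqref{eq:weight} with $\gamma=v(w)-v(x_0y_1)$, so it is elementary.
\end{proof}

\begin{thm}\label{thm:criterion}
Let $c\in(0,\frac2b)$ be a real number with $s>s_*$, and let $C$ be an admissible curve on $\Sigma=\Sigma_\epsilon$. Then $(\Sigma,cC)$ is K-semistable if and only if $\beta_{cC}(v)\ge0$ for every elementary valuation $v$.
\end{thm}

\begin{proof}
Only the ``if'' direction needs proof. We begin with a toric boundary $\Gamma$ that is a convex combination of admissible curves. If $\epsilon=1$, let $\Gamma$ be the average of the curves $(x_0^ay_0^b=0)$ and $(x_1^ay_1^b=0)$. If $\epsilon=0$, then $P_s\in N(f)$ by Lemma \ref{lem:beta}, so $h:=\frac b2+s\le a$. In this case, let $\Gamma$ be the combination of the monomial curves given by the four corners of $\Lambda$. We give weight $\frac h{2a}$ to each corner with $r=a$, and weight $\frac12-\frac h{2a}$ to each corner with $r=0$. The weighted average of the corners is $P_s$.

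By Lemma \ref{lem:beta}, $\beta_{c\Gamma}$ vanishes on all toric valuations. In particular, $(\Sigma,c\Gamma)$ is klt. Theorem \ref{thm:known}(2) gives $\delta(\Sigma,c\Gamma)=1$ for rational $c$. The same holds for real $c$ by Lemma \ref{lem:cont}, on approximating $c$ from above.

Suppose that $\delta(\Sigma,cC)<1$. By Lemma \ref{lem:cont}, there is $\tau\in(0,1]$ such that $B=(1-\tau)\Gamma+\tau C$ satisfies
\begin{equation}\label{eq:window}
\max\big\{0,\,1-\tfrac c2(s-s_*)\big\}<\delta(\Sigma,cB)<1 .
\end{equation}
Perturb $c$ and the weights in this convex combination to rational numbers, obtaining $c'$ and $B'$. If the perturbation is small, then \eqref{eq:window} still holds for $(c',B')$. By Lemma \ref{lem:cont}, we may also assume that every divisor $E$ computing $\delta(\Sigma,c'B')$ has $\beta_{cB}(E)<0$.

Take $E$ as in Theorem \ref{thm:known}(1), and localize its test configuration at the origin of $\mathbb A^1$. This gives a family as in Section \ref{sec:degen}, with limit ring $\gr_{\ord_E}R^\epsilon$. The central fiber has the same $\delta$-invariant as $(\Sigma,c'B')$. So Theorem \ref{thm:surfaces} and Lemma \ref{lem:elementary} show that $\ord_E$ is elementary. But then
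\[
0>\beta_{cB}(E)=(1-\tau)\beta_{c\Gamma}(E)+\tau\beta_{cC}(E)\ge0,
\]
which is a contradiction.
\end{proof}

\subsection{Pairs on the walls}

\begin{prop}\label{prop:wallpairs}
Let $s\in\cW$ with $s>s_*$. There is an admissible curve $C$ on $\bF_2$ such that $(\bF_2,cC)$ is K-semistable for $c=c(s)$ and for no other $c\in(0,\frac2b)$.
\end{prop}

\begin{proof}
Put $h=\frac b2+s>1$. If $h$ is an integer, then $n_0=a+b-2h\ge2$, because $n_0=1$ is the value omitted from $\cW$. In this case take $f=(x_0^{n_0}+x_1^{n_0})u^{b-h}w^h$. If $h$ is not an integer, then $P_s$ lies on a segment joining two points of $\Lambda$, on opposite sides of the axis, with heights $r_1\ne r_2$. In this case let $f$ be the sum of the two corresponding monomials.

In either case, $N(f)$ meets the axis only at $P_s$. So the pair is not K-semistable for $c\ne c(s)$. It remains to check the criterion of Theorem \ref{thm:criterion} at $c=c(s)$.

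Take an arbitrary frame, with coordinates $(x,z)$. Let $z_0$ be the original generator $w$, viewed as a function in this frame. After rescaling $z$, we have $z=z_0-Q(x)$ for a polynomial $Q$, and
\[
f=g_1(x)z_0^{r_1}+g_2(x)z_0^{r_2}.
\]
When $h$ is an integer, we take $r_1=h$ and omit the second term. Let $v$ be monomial in $(x,z)$ with weights $(\alpha,\lambda)$, where $\alpha\ge0$. By Lemma \ref{lem:beta} and \eqref{eq:weight}, we must prove that
\[
v(f)\le M(\lambda):=\alpha\big(\tfrac{a+b}2-h\big)+\lambda h .
\]

Let $v_\lambda$ be monomial in $(x,z_0)$ with the same weights. Then $v_\lambda(f)\le M(\lambda)$ for every $\lambda$. For integral $h$, this holds because $\ord_xg_1\le1\le\frac{n_0}2$. For the binomial, it follows from $P_s\in N(f)$ when $x=0$ is one of the two original coordinate fibers. On any other fiber both $g_i$ have order zero, which can only decrease $v_\lambda(f)$.

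Put $n=\ord_xQ$. If $Q=0$ or $\lambda\le n\alpha$, then $v=v_\lambda$ and we are done. Otherwise write $f=f_0(x)+f_1(x)z+\cdots$. Then
\[
f_0=g_1Q^{r_1}+g_2Q^{r_2},\qquad Qf_1=r_1g_1Q^{r_1}+r_2g_2Q^{r_2}.
\]
Since $r_1\ne r_2$ when both terms are present, at least one of these two polynomials has order $\min_i(\ord_xg_i+nr_i)$. Hence
\[
v(f)\le v_{n\alpha}(f)+(\lambda-n\alpha)\le M(n\alpha)+(\lambda-n\alpha)\le M(\lambda),
\]
where the last inequality uses $h>1$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(X,cD)$ be a K-semistable limit. After a finite base change, the generic fiber of the family is $(\PP)_{\bK}$. If $c$ is rational, Theorem \ref{thm:surfaces} shows that $X$ is $\PP$ or $\bF_2$, and that $D$ is admissible. If $c$ is irrational, then $K_{\cX}$ and $\cD$ are both $\bQ$-Cartier. By Lemma \ref{lem:cont}, we can then apply Theorem \ref{thm:surfaces} at a nearby rational coefficient, with the same conclusion. Conversely, the family $\Sigma_\epsilon$ realizes every admissible curve on $\bF_2$ as a limit. The description of the K-semistable limits now follows from Theorem \ref{thm:criterion} and Lemma \ref{lem:beta}.

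By Proposition \ref{prop:wallpairs}, every $s\in\cW$ with $s>s_*$ gives a wall. For the converse, note that only finitely many polygons $N$ have vertices in $\Lambda$. The conditions $P_s\in N$ and $P_s\in N+\bR_{\ge0}(0,1)$ are locally constant in $s$, unless $P_s$ is an endpoint of $N\cap\{\xi=0\}$. Such an endpoint is a vertex of $N$, or lies on an edge that crosses the axis. So it only remains to show that $s=a-\frac b2$ is not a wall when $b=a+1$.

In that case $P_s=(0,a)$, and the top row of $\Lambda$ consists of the two points $(\pm\frac12,a)$. The coefficient of $w^a$ in $f$ is a linear form, which is zero or a monomial in a suitable frame. Hence no pair on $\bF_2$ is K-semistable at this value of $s$, or at nearby values. On $\PP$, the condition for a polygon $N(f)$ can change at this value only if $(0,a)$ is its lowest point on the axis. Then $N(f)$ contains both points of the top row. It contains no other point of $\Lambda$, since such a point would produce a lower crossing. So $f$ is $w^a$ times a linear form. In a suitable frame its polygon misses the axis, and the pair is not K-semistable for any $c$. Thus there is no wall at this value.
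\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:first}]
Suppose first that $s>\max\{0,a-\frac b2\}$. Then $s>s_*$: if $b\ge2a$ we have $s_*\le0$, and if $b<2a$ we have $\frac{2ab}{2a+b}<a$, so $s_*\le a-1-\frac b2$. The point $P_s$ lies above every Newton polygon, so $\bF_2$ does not occur. For a GIT semistable curve, $N(f)$ meets the axis in every frame, because $\xi$ is the weight for the diagonal torus of $\PGL_2\times\PGL_2$. Hence the K-semistable limits are exactly the GIT semistable curves on $\PP$.

If $b\ge2a$, this covers every $c$. Suppose that $b<2a$. If $b\ge a+2$, the top row of $\Lambda$ shows that $\max\cW=a-\frac b2$. If $b=a+1$, a segment from $(\frac12,a)$ to the row $r=a-i$, with $i\ge1$, crosses the axis at height at most $a-\frac i{2i+2}$. The highest such crossing is at height $a-\frac14$, and it is attained by the endpoint $(-\frac32,a-1)$. Segments that avoid the top row cross at height at most $a-1$. In both cases $\max\cW=s_1>s_*$, so $c(s_1)$ is the first wall by Theorem \ref{thm:main}.

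Finally, let $c$ be rational and in the stated range. We have shown that $\cK_c$ and $\sM$ have the same points. Every family of surfaces with fibers $\PP$ is \'etale locally trivial. On such a family, the K-moduli functor records a fixed multiple of the boundary as a relative Cartier divisor. For each $n\ge1$, the map $f\mapsto f^n$ is a closed embedding $|\cO(a,b)|\to|\cO(na,nb)|$. Since $a\ne b$, the automorphisms of $\PP$ that preserve the bidegree form the group $\PGL_2\times\PGL_2$. As $\cK_c$ is reduced, we conclude that $\cK_c\cong\sM$. The statement on polystability follows by comparing closed points.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:complete}]
Put $e=2a-b$. If $e\le0$, then $s_*\le0$. If $e>0$, then
\[
\frac{2ab}{2a+b}-\frac b2=\frac{be}{2(2b+e)}<\frac e4,
\]
so $s_*<\frac e4$. Since $s_*\in\frac e2+\bZ$, we get $s_*\le0$ for $e=1,2,4$. Finally, $a\le3$ and $b>a$ imply $e\le2$.
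\end{proof}

\section{Some examples}\label{sec:examples}

For $a\le3$, walls occur in only three bidegrees. They are listed in Table \ref{table}, and the corresponding values of $c$ are given by \eqref{eq:s}.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.5}
\caption{All walls for $a\le3$ and $b>a$}\label{table}
\begin{tabular}{|c|c|l|}
\hline
$(a,b)$ & genus & $\cW$\\ \hline\hline
$(1,b)$, $b\ge2$ & $0$ & empty\\
$(2,3)$ & $2$ & $\frac14,\ \frac16$\\
$(2,b)$, $b\ge4$ & $b-1$ & empty\\
$(3,4)$ & $6$ & $\frac34,\ \frac23,\ \frac58,\ \frac12,\ \frac14$\\
$(3,5)$ & $8$ & $\frac12,\ \frac16$\\
$(3,b)$, $b\ge6$ & $2b-2$ & empty\\ \hline
\end{tabular}
\end{table}

\begin{rem}
Both rational and irrational walls occur. For bidegree $(2,3)$, the walls are $c=\frac{15-\sqrt{33}}{24}$ and $c=\frac{7-\sqrt5}{11}$. For bidegree $(3,5)$, they are $c=\frac{13-\sqrt{33}}{34}$ and $c=\frac27$.
\end{rem}

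\begin{rem}
We have assumed $a<b$ throughout, but the formulas can be checked against the proportional case. For $a=b=4$ they give $s_*=0$, $c(s)=\frac1{3s+2}$ and $\cW=\{2,1,\frac23,\frac12,\frac25,\frac13,\frac14\}$. The resulting values
\[
c=\tfrac18,\ \tfrac15,\ \tfrac14,\ \tfrac27,\ \tfrac5{16},\ \tfrac13,\ \tfrac4{11}
\]
are the seven walls found in \cite{ADL23}. For $a=b=3$ one has $s_*=\frac12>0$. In that bidegree a further surface, $\bP(1,2,9)$, is known to appear \cite{OSS16,ADL23}. We therefore do not expect the list in Theorem \ref{thm:main} to remain complete for all $s\le s_*$.
\end{rem}

\end{document}
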